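\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\def\lct{{\rm lct}}
\def\fpt{{\rm fpt}}
\def\ord{{\rm ord}}
\def\Tr{{\rm Tr}}
\def\Spec{{\rm Spec}\,}
\def\lam{\lambda}
\def\vp{\varphi}
\def\eps{\varepsilon}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\one}{{\mathbf 1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{subs}[section]{}

\title[Test ideals of quasi-ordinary hypersurfaces]{Test ideals of quasi-ordinary hypersurface singularities}
\author{Claude}
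\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
All the test ideals of an irreducible quasi-ordinary hypersurface singularity are determined, for every prime in an arithmetic progression given by the characteristic exponents. The Musta\c t\u a--Srinivas conjecture is deduced for these singularities, and for those obtained from them by repeatedly taking general members of pencils.
\end{abstract}

\maketitle

\begin{subs}\label{subsIntro}
Let $\fa$ be a non-zero ideal of $\bC[x,y]$, where $x=(x_1,\dots,x_d)$, and let $Y\to\bC^{d+1}$ be a log resolution of $\fa$. For a prime divisor $E$ of $Y$, write $k_E$ for its multiplicity in the relative canonical divisor. The {\it multiplier ideal} of exponent $c\geq 0$ is
$$
\cJ(\fa^c):=\{\vp\in\bC[x,y] \mid \ord_E(\vp)+k_E+1>c\,\ord_E(\fa)\ \mbox{ for all } E\}.
$$
The log canonical threshold $\lct_0(\fa)$ is the first $c$ for which this ideal vanishes at the origin.

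Over a perfect field of characteristic $p$, let $\Tr$ be the additive operator on polynomials, or power series, which satisfies $\Tr(\psi^p\vp)=\psi\Tr(\vp)$, sends $(x_1\cdots x_dy)^{p-1}$ to $1$, and kills the other monomials with exponents less than $p$. The {\it test ideal} of exponent $c$ is the increasing union
$$
\tau(\fa^c):=\bigcup_{e\geq1}\Tr^e\big(\fa^{\lceil cp^e\rceil}\big),
$$
see \cite{HY, BMS}. It commutes with localization, completion and extension of the perfect ground field. The first $c$ for which it vanishes at the origin is the {\it $F$-pure threshold} $\fpt_0(\fa)$.

To compare the two families, one defines $\fa$ and its multiplier ideals over a finitely generated subring $A\subset\bC$, and reduces them at the closed points $s$ of $\Spec A$. Hara and Yoshida \cite{HY} proved that, after inverting an element of $A$,
\begin{equation}\label{eq-HY}
\tau(\fa_s^c)\subseteq\cJ(\fa^c)_s\quad\mbox{ for all } s \mbox{ and all } c\geq 0,
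\end{equation}
with equality on a dense open set which depends on $c$. The {\it Musta\c t\u a--Srinivas conjecture} \cite[Conjecture 1.2]{MS} predicts that for a dense set of closed points equality holds for all $c$ at once. We say that it holds {\it at the origin} if this is true after localizing there. It contains the conjecture of \cite{MTW} that $\fpt_0=\lct_0$ for infinitely many primes. It is equivalent to the weak ordinarity conjecture for smooth projective varieties, \cite{MS, Mu}.

Budur, Gonz\'alez P\'erez and Gonz\'alez Villa \cite{BGG} computed the log canonical threshold of an irreducible quasi-ordinary polynomial. Here we prove the Musta\c t\u a--Srinivas conjecture for all these singularities, with no hypothesis on the coefficients and with an explicit set of primes, see Theorems \ref{main} and \ref{mainMS}. We also prove it for every ideal built from them by iterating general pencils, see Theorem \ref{mainTower}.
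\end{subs}

\begin{subs}\label{subsQO}
Let $k$ be an algebraically closed field and put $R:=k[[x]][y]$. We call $f\in R$ {\it quasi-ordinary} (q.o.) if $f=\prod(y-\zeta)$ for $e_0\geq 1$ distinct series $\zeta\in k[[x^{1/m}]]$ without constant term, where $m$ is invertible in $k$, and if the difference of any two of these roots is a monomial times a unit. Over $\bC$ this agrees with the usual condition on the discriminant, by the Jung-Abhyankar theorem \cite{Abhyankar}. A complex polynomial is {\it q.o.\ at the origin} if it is a unit of $\bC[[x,y]]$ times a q.o.\ polynomial. Every reduced plane curve germ has this property in suitable linear coordinates.

We order $\bQ^d$ coordinatewise, and $\lam<\lam'$ means that $\lam\leq\lam'$ and $\lam\neq\lam'$. Suppose that $f$ is irreducible, with a root $\zeta=\sum c_\lam x^\lam$. The exponents of the differences of roots form a chain $\lam_1<\dots<\lam_g$, the {\it characteristic exponents} of $f$. Put
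$$
M_0:=\bZ^d,\quad M_j:=M_{j-1}+\bZ\lam_j,\quad n_j:=[M_j:M_{j-1}],\quad e_j:=n_{j+1}\cdots n_g .
$$
The next facts come from Kummer theory, so they hold whenever $m$ is invertible in $k$.

\begin{prop}[\cite{Lipman, Gau}]\label{expo}
The exponents of $\zeta$ lie in $M_g$, and the roots of $f$ are the series $\sum\chi(\lam)c_\lam x^\lam$, for the characters $\chi$ of $M_g/M_0$. For $1\leq j\leq g$ we have $c_{\lam_j}\neq0$, and every exponent $\lam$ of $\zeta$ with $\lam\ngeq\lam_j$ lies in $M_{j-1}$.
\end{prop}
\end{subs}

\begin{subs}\label{subsMain}
Let $f$ be an irreducible q.o.\ polynomial and $z$ a new variable. For $1\leq i\leq d$, $1\leq j\leq g$ and $\vp\in R$, we denote by $v_{i,j}(\vp)$ the order in $x_i$ of $\vp(x,\zeta+x^{\lam_j}z)$. In particular
$$
v_{i,j}(f)=e_{j-1}\lam_{j,i}+\sum_{1\leq l<j}(e_{l-1}-e_l)\lam_{l,i}.
$$
Let $m_i^{(j)}$ be the least common denominator of $\lam_{1,i},\dots,\lam_{j,i}$. The integers
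$$
b_i^{(j)}:=m_i^{(j)}(1+\lam_{j,i}),\qquad B_i^{(j)}:=m_i^{(j)}v_{i,j}(f)
$$
are those of \cite[Definition 4.1]{BGG}. We define $N$ as the least common multiple of $n_1,\dots,n_g$ and of the non-zero $B_i^{(j)}$. It depends only on the characteristic exponents.

Our first result takes place in a fixed characteristic.

\begin{thm}\label{main}
Let $f$ be an irreducible q.o.\ polynomial over a field $k$ of characteristic $p\equiv1 \bmod N$. Then for $0\leq c<1$ we have
\begin{equation}\label{eq-tau}
\tau(f^c)=\{\vp\in R\mid v_{i,j}(\vp)+1+\lam_{j,i}>c\,v_{i,j}(f)\ \mbox{ for all } i,j\}.
\end{equation}
\end{thm}

The remaining test ideals are given by $\tau(f^{c+1})=f\,\tau(f^c)$.

\begin{cor}\label{cor-fpt}
In the situation of Theorem \ref{main}, $\fpt_0(f)$ is the minimum of $1$ and of the quotients $b_i^{(j)}/B_i^{(j)}$ with $B_i^{(j)}\neq 0$. It is therefore given by the formula of \cite[Theorem 3.1]{BGG} for the log canonical threshold, which involves only $\lam_1$, $\lam_2$ and the degree of $f$.
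\end{cor}

\begin{thm}\label{mainMS}
Let $f\in\bC[x,y]$ be q.o.\ and analytically irreducible at the origin. Then the Musta\c t\u a--Srinivas conjecture holds for $f$ at the origin. More precisely, for a suitable $A$,
$$
\tau(f_s^c)=\cJ(f^c)_s\quad\mbox{ at the origin, for all } c\geq0,
$$
at every closed point $s$ of $\Spec A$ of characteristic $p\equiv 1\bmod N$.
\end{thm}

The last result leaves the q.o.\ class. It also covers reducible q.o.\ polynomials whose branches are in general position. These are called {\it admissible} in Definition \ref{dfAdm}, and every irreducible q.o.\ polynomial is admissible.

\begin{thm}\label{mainTower}
Let $f\in\bC[x,y]$ be q.o.\ and admissible at the origin, and put $(h_1,\dots,h_{d+1}):=(x_1,\dots,x_d,f)$. For $d+1<j\leq r$ let
$$
h_j:=h^{\mu_j}+u_j\,h^{\mu_j'},
$$
where $h^{\mu_j}$ and $h^{\mu'_j}$ are monomials in $h_1,\dots,h_{j-1}$, and $u_j\in\bC$ is transcendental over the field generated by the coefficients of $h_1,\dots,h_{j-1}$. Then the Musta\c t\u a--Srinivas conjecture holds at the origin for every ideal generated by monomials in $h_1,\dots,h_r$. If $f=y$, it holds on all of $\bC^{d+1}$.
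\end{thm}

\begin{rem}
These results fall short of the full conjecture. In particular we do not prove it for reducible q.o.\ polynomials with arbitrary algebraic coefficients. For those, in every dimension, we reduce it to the ordinarity of finitely many explicit curves, see Remark \ref{remCurves} and Example \ref{exLines}.
\end{rem}

\begin{example}\label{exCurves}
For $d=1$, Theorem \ref{mainMS} proves the conjecture for every plane branch. As far as we know, this is new already for two characteristic exponents. The closest earlier results are governed by the monomials of the equations. The conjecture holds for monomial ideals \cite{HY}, and Shibuta \cite{Shibuta} proved it for polynomials with affinely independent support. Hern\'andez \cite{Hernandez} proved that $\fpt_0=\lct_0$ on a dense set of reductions when the coefficients are algebraically independent, or under a condition on the support. A plane branch with $g\geq2$ normalized exponents, on the other hand, is degenerate for its Newton polygon in every coordinate system. Likewise, the point of Theorem \ref{mainTower} is that $h_j$ may involve arbitrary products of the earlier polynomials, so that its coefficients are far from independent.
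\end{example}
\end{subs}

\begin{subs}\label{subsNot} {\bf Notations.}
Let $f$ be a q.o.\ polynomial, possibly reducible. We arrange its roots in a tree, as Kuo and Lu \cite{KL} did for curves.

Let $C$ be a set of at least two roots and choose $\zeta_C\in C$. Any two of the exponents of the differences $\zeta-\zeta_C$ are comparable, since otherwise the difference of the two roots would not be a monomial times a unit. Let $\rho_C$ be the least of these exponents for $\zeta\in C\setminus\{\zeta_C\}$; it does not depend on $\zeta_C$. Write $\zeta=\zeta_C+x^{\rho_C}z_\zeta$. The {\it children} of $C$ are the fibers $D$ of the map $\zeta\mapsto z_\zeta(0)$ on $C$, and $\alpha_D\in k$ denotes the value on $D$. There are at least two children.

The {\it clusters} are the sets with at least two elements obtained from the set $T$ of all roots by taking children repeatedly, including $T$ itself if $e_0\geq 2$. We add a vertex $O$ whose only child is $T$, with $\rho_O=0$, $\zeta_O=0$ and $\alpha_T=0$. A {\it vertex} is a cluster or $O$. We write $C'\succeq C$ if $C'$ is $C$ or an ancestor of $C$. If a cluster $D$ is a child of $C$, then $\rho_C<\rho_D$.

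For a vertex $C$ we denote by $v_{i,C}(\vp)$ the order in $x_i$ of $\vp(x,\zeta_C+x^{\rho_C}z)$. Changing $\zeta_C$ only translates $z$, so it does not affect this order. For $a\in\bQ^d_{\geq0}$ and a rational $c\in[0,1]$ we consider the ideal
$$
I(a,c):=\{\vp\in R\mid v_{i,C}(\vp)+1+\rho_{C,i}\geq a_i+c\,v_{i,C}(f)\ \mbox{ for all } i \mbox{ and all vertices } C\}.
$$

Let $Q$ be a product of factors $y-\zeta$, and let $\deg_DQ$ be the number of its factors with $\zeta\in D$. Considering one factor at a time, we find that
$$
Q(x,\zeta_C+x^{\rho_C}z)=x^{\kappa_C(Q)}Q_C(x,z),
$$
where $Q_C(0,z)$ is a non-zero constant times $\prod_D(z-\alpha_D)^{\deg_DQ}$, the product being over the children of $C$. In the same way, if a cluster $D$ is a child of $C$,
\begin{equation}\label{eq-kappa}
\kappa_D(Q)-\kappa_C(Q)=(\deg_DQ)(\rho_D-\rho_C).
\end{equation}

Given $c$, we put $\delta_D:=\lfloor c|D|\rfloor$ if $D$ is a cluster, and $\delta_D:=0$ if $D$ is a single root. We also put $\gamma_D:=c|D|-\delta_D\in[0,1]$. For a cluster $C$ with children $D$ we set
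$$
r_C:=\delta_C-\sum_D\delta_D=\Big\lfloor\sum_D\gamma_D\Big\rfloor .
$$

\begin{df}\label{dfOrd}
Suppose that $k$ has characteristic $p$ and that $(p-1)c\in\bZ$. Put $F_C:=\prod_D(z-\alpha_D)^{(p-1)\gamma_D}$. The cluster $C$ is {\it $c$-ordinary} if $\partial_z^{p-1}(F_C\,\psi)\neq0$ for every non-zero $\psi\in k[z]$ of degree less than $r_C$.
\end{df}

This property is unaffected by affine changes of $z$. Since $\deg(F_C\psi)<pr_C+p-1$, it is equivalent to the invertibility of the Hasse-Witt matrix
$$
H_C:=\big(\mbox{coefficient of } z^{pi-j} \mbox{ in } F_C\big)_{1\leq i,j\leq r_C}.
$$

The stabilizer of $C$ in the Galois group of $k[[x^{1/m}]]$ over $k[[x]]$ acts on the $z$-line through a cyclic group of rotations, say of order $\nu$. After an affine change of $z$, the points $\alpha_D$ are thus the solutions of $z^\nu=\xi_1,\dots,z^\nu=\xi_n$ for distinct non-zero $\xi_l$, possibly together with $0$. The number $|D|$ is constant on each of these orbits.

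\begin{df}\label{dfAdm}
A complex q.o.\ polynomial is {\it admissible} if, for each cluster, the ratios $\xi_2/\xi_1,\dots,\xi_n/\xi_1$ are algebraically independent over $\bQ$.
\end{df}

\begin{rem}\label{remIrr}
Suppose that $f$ is irreducible. By Proposition \ref{expo}, the clusters with $\rho_C=\lam_j$ are conjugate, and $v_{i,C}=v_{i,j}$ on $R$. Their children form a single orbit of order $\nu=n_j$, with no child at $0$. Hence $n=1$, and the condition of Definition \ref{dfAdm} is empty.
\end{rem}
\end{subs}

\begin{subs}\label{subsLattice}
In this section $k$ has characteristic $p$, and $(p-1)a$ and $(p-1)c$ are integral. We show that the action of Frobenius on $I(a,c)$ is controlled by the matrices $H_C$.

We begin with these matrices. Proving generic invertibility by isolating a dominant term is a known device, see \cite{Wan, AS}, and compare \cite{Bouw} for cyclic covers of the line.

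\begin{lem}\label{lemHW}
Let $\gamma_0,\dots,\gamma_n\in[0,1]\cap\frac1{p-1}\bZ$, and suppose that $\nu$ divides $p-1$ and $(p-1)\gamma_0$. Put
$$
F:=z^{(p-1)\gamma_0}\prod_{l=1}^n(z^\nu-\xi_l)^{(p-1)\gamma_l},\qquad \gamma:=\gamma_0+\nu\sum_{l=1}^n\gamma_l ,
$$
and let $H_{ij}$ be the coefficient of $z^{pi-j}$ in $F$, for $1\leq i,j\leq\lfloor\gamma\rfloor$. Then $\det(H_{ij})$ is a non-zero homogeneous element of $\bF_p[\xi_1,\dots,\xi_n]$.
\end{lem}

\begin{proof}
Homogeneity follows by giving $\xi_l$ the weight of $z^\nu$. Choose a valuation $v$ which takes distinct values on the $\xi_l$. Let $\pi$ be the convex function on $[\gamma_0,\gamma]$ whose graph, dilated by $p-1$, is the Newton polygon of $F$. Its maximal linear segments have horizontal lengths $\nu\gamma_l\leq\nu$.

Suppose that $H_{ij}\neq0$ and put $w:=(pi-j)/(p-1)$. Since $pi=(p-1)w+j$, convexity gives
\begin{equation}\label{eq-conv}
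v(H_{ij})\geq(p-1)\pi(w)\geq p\,\pi(i)-\pi(j).
\end{equation}
As $F$ is a polynomial in $z^\nu$, we have $i\equiv j\bmod\nu$. If $i\neq j$, then $|w-j|>|i-j|\geq\nu$. So $\pi$ is not linear between $j$ and $w$, and the second inequality in (\ref{eq-conv}) is strict.

The face polynomial of the $l$-th segment is a monomial in $z^\nu$ times $(z^\nu-\xi_l)^{(p-1)\gamma_l}$. None of its binomial coefficients vanishes, because $(p-1)\gamma_l<p$. Since $\nu$ divides $(p-1)i$, we get $v(H_{ii})=(p-1)\pi(i)$. The diagonal term is therefore the only term of least valuation in the determinant.
\end{proof}

Let $S:=k[[t_1,\dots,t_d]]$, where $x_i=t_i^{m(p-1)}$, and let $S':=S[(t_1\cdots t_d)^{-1}]$. A bar denotes reduction modulo $(t_1,\dots,t_d)$. For a vertex $C$ and $G\in S'[y]$ we put
$$
\beta_C:=c\,\kappa_C(f)-\rho_C,\qquad \sigma_C(G):=x^{-\beta_C}\,G(\zeta_C+x^{\rho_C}z),
$$
and we define
$$
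\Lambda:=\{G\in S'[y]\mid\sigma_C(G)\in S[z]\ \mbox{ for all vertices } C\}.
$$
The condition at $O$ gives $\Lambda\subseteq S[y]$. With $\one=(1,\dots,1)$, we have for $\vp\in R$ that
\begin{equation}\label{eq-IL}
\vp\in I(a,c)\iff x^{\one-a}\vp\in\Lambda .
\end{equation}
We denote by $\Lambda'$ the submodule of elements of $\Lambda$ of degree less than $\delta_T$.

Next we construct a basis of $\Lambda$. It resembles the bases of integral differentials on hyperelliptic curves in \cite{Kunzweiler}. Put $P_D:=1$ if $D$ is a single root, and
$$
P_C:=(y-\zeta_C)^{r_C}\prod_{D\ \mathrm{child\ of}\ C}P_D
$$
if $C$ is a cluster. Then $P_C$ is monic of degree $\delta_C$, its roots lie in $C$, and $\deg_DP_C\geq\delta_D$ for every cluster $D\subseteq C$. For a cluster $C$ and $0\leq j<r_C$ let
$$
Q_{C,j}:=(y-\zeta_C)^j\prod P_D,
$$
where $D$ runs through those children of the clusters $C'\succeq C$ which do not contain $C$. For $j\geq0$ let $Q_{O,j}:=y^jP_T$. In both cases we set
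$$
\omega_{C,j}:=x^{\beta_C-\kappa_C(Q_{C,j})}\,Q_{C,j}.
$$

\begin{lem}\label{lemBasis}
\
\begin{enumerate}
\item[(i)] We have $\omega_{C,j}\in\Lambda$, and $\bar\sigma_{C'}(\omega_{C,j})=0$ unless $C'\succeq C$. Moreover $\bar\sigma_C(\omega_{C,j})$ is a non-zero constant times $z^j\prod_D(z-\alpha_D)^{\delta_D}$, the product being over the children of $C$.
\item[(ii)] The $\omega_{C,j}$ form an $S$-basis of $\Lambda$, and those with $C\neq O$ form an $S$-basis of $\Lambda'$.
\item[(iii)] If $G\in S'[y^p]$ and $x^{-p\beta_C}G(\zeta_C+x^{\rho_C}z)\in S[z]$ for all $C$, then $G$ is an $S$-linear combination of the $\omega_{C,j}^p$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $Q=Q_{C,j}$. By (\ref{eq-kappa}), when we pass from a vertex to a child cluster $D$, the vector $\kappa(Q)-\beta$ changes by a vector $>0$ multiplied by
$$
1+\deg_DQ-c|D|.
$$
If $D\succeq C$ then $\deg_DQ\leq\delta_D-1$, so this factor is $\leq0$. Otherwise $\deg_DQ\geq\delta_D$, and the factor is positive. Hence $\kappa_{C'}(Q)-\beta_{C'}\geq\kappa_C(Q)-\beta_C$ for all $C'$, with equality only if $C'\succeq C$. This proves (i).

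Let $C$ be a cluster. The polynomials $P_D$ of its children are monic and pairwise comaximal in $S'[y]$, since differences of roots are units of $S'$. By Euclidean division and partial fractions, every polynomial over $S'$ of degree less than $\delta_C$ has a unique expression
$$
G_0\prod_DP_D+\sum_DG_D\prod_{D'\neq D}P_{D'},\qquad \deg G_0<r_C,\quad \deg G_D<\delta_D.
$$
By induction on the tree, the $\omega_{C,j}$ with $C\neq O$ form an $S'$-basis of the polynomials of degree less than $\delta_T$. So all the $\omega_{C,j}$ form a basis of $S'[y]$. Applying Frobenius to the transition matrices, their $p$-th powers form a basis of $S'[y^p]$.

Write $\sigma=(\sigma_{C'})_{C'}$. The vectors $\bar\sigma(\omega_{C,j})$ are linearly independent over $k$: given a relation, apply (i) at a minimal vertex occurring in it. Therefore finitely many of the $\sigma(\omega_{C,j})$ always form a basis of a direct summand of the free $S$-module $\bigoplus_{C'}S[z]$. An $S'$-linear combination of them which lies in this module has its coefficients in $S$. This gives (ii), and the same argument for the $p$-th powers gives (iii).
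\end{proof}

We use the $S$-linear operator
$$
\theta(G):=-\partial_y^{p-1}\big(f^{(p-1)c}\,G\big).
$$
Up to a $p$-th root, it is the Cartier operator, relative to $S$, on the forms $G\,dy/f^c$.

\begin{lem}\label{lemTheta}
Suppose that all clusters are $c$-ordinary, and let $V$ be the $\bF_p$-vector space $\{\eps\in\Lambda'\mid\theta(\eps)=\eps^p\}$.
\begin{enumerate}
\item[(i)] Every $\bF_p$-basis of $V$ is an $S$-basis of $\Lambda'$.
\item[(ii)] If $G\in\Lambda$ then $G^p\in\theta(\Lambda)$.
\item[(iii)] If some elements of $V$ have $\bF_p$-linearly independent images in $(S/t_i)[y]$, then these images are linearly independent over $S/t_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Under the substitution $y=\zeta_C+x^{\rho_C}z$ we have $\partial_y=x^{-\rho_C}\partial_z$, hence
\begin{equation}\label{eq-theta}
x^{-p\beta_C}\,\theta(G)=-\partial_z^{p-1}\big(f_C^{(p-1)c}\,\sigma_C(G)\big).
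\end{equation}
By Lemma \ref{lemBasis} (iii), $\theta(\Lambda)$ lies in the span of the $\omega_{C,j}^p$. If $G\in\Lambda'$, then $\deg\theta(G)<p\delta_T$, so only the $\omega^p_{C,j}$ with $C\neq O$ occur in $\theta(G)$. Let $H$ be the square matrix over $S$ whose rows express the $\theta(\omega_{C,j})$, for $C\neq O$, in these terms.

We claim that $H$ is invertible. Take $G=\omega_{C,j}$ and reduce (\ref{eq-theta}) at each vertex $C'$. The result is zero unless $C'\succeq C$. By Lemma \ref{lemBasis} (i), the corresponding row of $\bar H$ is supported on the vertices $C'\succeq C$. So $\bar H$ is block triangular. Up to a non-zero constant we have
$$
\bar f_C^{(p-1)c}\prod_D(z-\alpha_D)^{\delta_D}=F_C\prod_D(z-\alpha_D)^{p\delta_D}.
$$
Thus the diagonal block at $C$ is the transpose of $H_C$, up to scaling rows and columns. This proves the claim.

(i) In coordinates, $V$ is the set of row vectors $b$ over $S$ with $b^{(p)}=bH$, where $b^{(p)}$ is the vector of $p$-th powers. As $k$ is algebraically closed and $\bar H$ is invertible, the solutions of the reduced system form an $\bF_p$-structure of $\Lambda'\otimes_Sk$. The system is \'etale, so each of them lifts uniquely to $S$. Nakayama's lemma gives (i). This is the usual trivialization of a unit-root module, as in \cite[4.1]{Katz}.

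(ii) Let $n\geq\delta_T$, so that $n+1\geq ce_0$. The element $\omega_{O,j}$ of degree $n+(p-1)(n+1-ce_0)$ is sent by $\theta$ to a monic polynomial of degree $pn$. By the claim and induction on $n$, the module $\theta(\Lambda)$ contains all the $\omega_{C,j}^p$, and hence $G^p$.

(iii) Suppose the contrary. Take a shortest relation $\sum b_l\eps_l=0$ between the images, over an algebraic closure of the fraction field of $S/t_i$, with $b_1=1$. Applying $\theta$ gives $\sum b_l\eps_l^p=0$, and so $\sum b_l^{1/p}\eps_l=0$. Subtracting the two relations, minimality forces $b_l\in\bF_p$ for all $l$, a contradiction.
\end{proof}

\begin{prop}\label{key}
If all clusters are $c$-ordinary, then
$$
I(a,c)\subseteq\Tr\big((x^af^c)^{p-1}\,I(a,c)\big).
$$
\end{prop}

\begin{proof}
Let $\vp\in I(a,c)$ and $G:=x^{\one-a}\vp\in\Lambda$. Let $t$ be the product of those $t_i$ for which $a_i=0$. Then $t$ divides $G$; here and below, divisibility is meant in $S[y]$. We look for $G'\in\Lambda$, also divisible by $t$, with $\theta(G')=G^p$.

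Divide $G$ by the monic polynomial $P_T$. Both the quotient and the remainder are divisible by $t$, and $S[y]P_T\subseteq\Lambda$. So $G=G_0+tG_1$, where $G_1\in\Lambda$ and $G_0\in\Lambda'$ is divisible by $t$. By Lemma \ref{lemTheta} (ii) there is $G_1'\in\Lambda$ with $\theta(G_1')=G_1^p$. Write $G_0=\sum b_l\eps_l$ in a basis of $V$, and put
$$
G_0':=\sum b_l^p\,\eps_l .
$$
Then $\theta(G'_0)=G_0^p$, and $G_0'$ does not depend on the basis of $V$. Given a factor $t_i$ of $t$, choose the basis so that it extends a basis of $V\cap t_iS[y]$. By Lemma \ref{lemTheta} (iii), $t_i$ divides $b_l$ or $\eps_l$ for every $l$. So $t_i$ divides $G_0'$. Hence $G':=G_0'+t^pG_1'$ has the required properties.

The Galois group of $S$ over $k[[x]]$ is abelian of order prime to $p$. It permutes the clusters, so it preserves $\Lambda$, and it commutes with $\theta$. The exponents of $x$ in $G^p$ lie in $-pa+\bZ^d=-a+\bZ^d$. We may therefore replace $G'$ by the sum of its terms with exponents in this class. Then $\vp':=x^{a-\one}G'$ has integer exponents. Its exponents in $x_i$ are greater than $-1$, because either $a_i>0$ or $t_i$ divides $G'$. So $\vp'\in R$, and $\vp'\in I(a,c)$ by (\ref{eq-IL}). Finally,
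$$
-\partial_y^{p-1}\big((x^af^c)^{p-1}\vp'\big)=x^{pa-\one}\,G^p=(x_1\cdots x_d)^{p-1}\vp^p,
$$
which implies that $\Tr\big((x^af^c)^{p-1}\vp'\big)=\vp$.
\end{proof}

\begin{rem}\label{remCurves}
The forms $\psi\,dz/\prod_D(z-\alpha_D)^{\gamma_D}$ with $\deg\psi<r_C$ have at most simple poles on the smooth cyclic cover of the projective line defined by their denominator. On an ordinary curve the Cartier operator is injective on such forms. So $C$ is $c$-ordinary whenever this cover is an ordinary curve.
\end{rem}
\end{subs}

\begin{subs}\label{subsRed}
We collect the facts on reduction modulo $p$ and on multiplier ideals that we need. From now on, the reduction at a point $s\in\Spec A$ of characteristic $p$, closed or not, is taken over an algebraic closure of the residue field.

The operator $\Tr$ is the Cartier operator on the forms $\vp\,dx\wedge dy$. It commutes with separable pull-back and preserves logarithmic poles. Hence, for a divisor $E$ on a log resolution in characteristic $p$,
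\begin{equation}\label{eq-TrE}
\ord_E(\Tr\,\vp)+k_E+1\geq\frac1p\big(\ord_E(\vp)+k_E+1\big).
\end{equation}
The substitution
\begin{equation}\label{eq-sub}
x_i=w_i^m,\qquad y=\zeta_C+x^{\rho_C}z
\end{equation}
turns $dx\wedge dy$ into $m^dx^{\one+\rho_C}\frac{dw_1}{w_1}\wedge\dots\wedge\frac{dw_d}{w_d}\wedge dz$. For the same reason,
\begin{equation}\label{eq-TrC}
v_{i,C}(\Tr\,\vp)+1+\rho_{C,i}\geq\frac1p\big(v_{i,C}(\vp)+1+\rho_{C,i}\big).
\end{equation}

Fix a complex log resolution, and finitely many ideals defined by lower bounds on the orders $\ord_E$. For a suitable $A$ and every $s$, the reduction is a log resolution with the same numerical data, and the reduced ideals are defined by the same bounds, see \cite[\S3.2]{MS}. If $A\subset A'$ are finitely generated subrings of $\bC$, then for large $p$ the generic points of $\Spec A'/p$ map onto those of $\Spec A/p$, by generic flatness.

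Let $h=(h_1,\dots,h_r)$ be non-zero complex polynomials, and take a log resolution of their product. For $a\in\bR^r_{\geq0}$ we put $\ord_E(h^a):=\sum a_i\,\ord_E(h_i)$ and
$$
J(a):=\{\vp\in\bC[x,y]\mid\ord_E(\vp)+k_E+1\geq\ord_E(h^a)\ \mbox{ for all } E\}.
$$
This is the multiplier ideal $\cJ(h^{(1-\epsilon)a})$ for small $\epsilon>0$.

\begin{thm}[Summation formula, \cite{Takagi, JM}]\label{thmSum}
Let $\fa=(h^{\mu_1},\dots,h^{\mu_n})$, $b\in\bQ^r_{\geq0}$ and $c\in\bQ_{>0}$. Let $\Delta$ be the simplex of the $\lam\in\bR^n_{\geq0}$ with sum $c$, and put $a(\lam):=b+\sum\lam_i\mu_i$. Then $\cJ(h^b\fa^c)=\sum_{\lam\in\Delta}\cJ(h^{a(\lam)})$.
\end{thm}

\begin{rem}\label{remSum}
It follows that, for small rational $\epsilon>0$,
\begin{equation}\label{eq-sum}
\cJ\big((h^b\fa^c)^{1-\epsilon}\big)=\sum_{\lam\in\Delta}J(a(\lam)).
\end{equation}
The inclusion $\supseteq$ is clear. For the other one, note that $\cJ(h^{a'})\subseteq J(a)$ for all $a'$ near a given $a$, since orders are integers, and use the compactness of $\Delta$.

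The conditions $\ord_E(h^{a(\lam)})\in\bZ$ cut $\Delta$ into finitely many relatively open rational cells. On each cell the ideal $J(a(\lam))$ is constant, and it is contained in the ideal at any vertex of the cell. So in (\ref{eq-sum}) it is enough to sum over the finite set $\Sigma\subset\bQ^n$ of these vertices.
\end{rem}
\end{subs}

\begin{subs}\label{subsPencil}
We now isolate the conclusion of Proposition \ref{key}, and show that it passes to general members of pencils.

\begin{df}\label{dfTuple}
The tuple $h$ is {\it ordinary} if for every $a\in\bQ^r_{\geq0}$ there is a positive integer $N_a$, with $N_aa$ integral, such that
\begin{equation}\label{eq-ord}
J(a)_s\subseteq\Tr\big(h^{(p-1)a}J(a)_s\big)\quad\mbox{ at the origin}
\end{equation}
for all large primes $p\equiv1\bmod N_a$ and all generic points $s$ of $\Spec A/p$.
\end{df}

By Section \ref{subsRed}, this does not depend on $A$.

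\begin{prop}\label{propPencil}
Let $h$ be ordinary, let $\mu,\mu'\in\bZ^r_{\geq0}$, and let $u\in\bC$ be transcendental over the field generated by the coefficients of $h$. Put $h_{r+1}:=h^\mu+uh^{\mu'}$. Then $(h_1,\dots,h_{r+1})$ is ordinary.
\end{prop}

\begin{proof}
Consider an exponent $(b,c)\in\bQ^r_{\geq0}\times\bQ_{\geq0}$. The case $c=0$ is the hypothesis. If $c>1$, then $J(b,c)=h_{r+1}J(b,c-1)$, and (\ref{eq-ord}) for $(b,c)$ follows from (\ref{eq-ord}) for $(b,c-1)$. So we suppose that $0<c\leq1$.

For $\lam\in[0,c]$ put $a(\lam):=b+(c-\lam)\mu+\lam\mu'$ and $J_\lam:=J(a(\lam))$. As $u$ is transcendental, $h_{r+1}$ is a general member of the pencil which generates $\fa=(h^\mu,h^{\mu'})$. By Bertini's theorem on a log resolution, $h_{r+1}$ can be replaced by $\fa$ in a multiplier ideal as long as its exponent is less than $1$, see \cite[Proposition 9.2.28]{Lazarsfeld}. By (\ref{eq-sum}),
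$$
J:=J(b,c)=\sum_{\lam\in[0,c]}J_\lam .
$$
By Remark \ref{remSum} there is a finite set $\Sigma\subset[0,c]\cap\bQ$ such that every $J_\lam$ is contained in some $J_{\lam'}$ with $\lam'\in\Sigma$ and $\lam'\leq\lam$.

Define $h$, its log resolution and the $J_\lam$ over a ring $A$ over which $u$ is transcendental. We use $A[u]$ for the enlarged tuple. Let $p$ be a large prime, congruent to $1$ modulo the denominators of $b$, $c$ and $\Sigma$, and modulo $N_{a(\lam)}$ for $\lam\in\Sigma$. Let $s$ be a generic point of $\Spec A/p$, and $k$ the algebraic closure of its residue field. We reduce at $s$ and localize at the origin, keeping the same notation. We have to prove (\ref{eq-ord}) over the algebraic closure $K$ of $k(u)$.

Let $W:=J/(x,y)J$, and let $W_\lam\subseteq W$ be the image of $\sum_{\lam'\leq\lam}J_{\lam'}$. Choose elements $\vp_l\in J_{\lam_l}$, with $\lam_l\in\Sigma$, such that for every $\lam$ those with $\lam_l\leq\lam$ give a $k$-basis of $W_\lam$. By hypothesis,
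$$
\vp_l=\Tr\big(h^{(p-1)a(\lam_l)}\vp_l'\big)\quad\mbox{ for some }\vp_l'\in J_{\lam_l}.
$$
With $w:=u^{1/p}$, the binomial formula gives
$$
\psi_l:=\Tr\big(h^{(p-1)b}\,h_{r+1}^{(p-1)c}\,\vp'_l\big)=\sum_{j=0}^{(p-1)c}\binom{(p-1)c}{j}w^j\,\Tr\big(h^{(p-1)a(j/(p-1))}\vp_l'\big).
$$
By (\ref{eq-TrE}), the trace in the $j$-th term belongs to $J_{(j+\lam_l)/p}$.

Let $L_{ll'}\in k[w]$ be the coefficient of $\vp_{l'}$ in the class of $\psi_l$ in $W\otimes_kK$. The power $w^j$ can occur in $L_{ll'}$ only if
\begin{equation}\label{eq-j}
j\geq p\lam_{l'}-\lam_l .
\end{equation}
We have $0\leq j\leq p-1$ and $\lam_l,\lam_{l'}\in[0,1]\cap\frac1{p-1}\bZ$. So equality in (\ref{eq-j}) forces $\lam_l=\lam_{l'}$ and $j=(p-1)\lam_l$. For this $j$ the trace is $\vp_l$, and the binomial coefficient is non-zero because $(p-1)c<p$. Hence the order of $L_{ll'}$ in $w$ equals $p\lam_{l'}-\lam_l$ if $l=l'$, and is larger otherwise. The diagonal term is then the only term of least order in $\det(L_{ll'})$, so this determinant is not zero. By Nakayama's lemma the $\psi_l$ generate $J$ over $K$, which is (\ref{eq-ord}).
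\end{proof}

\begin{prop}\label{propOrdMS}
If $h$ is ordinary, the Musta\c t\u a--Srinivas conjecture holds at the origin for every ideal $\fa=(h^{\mu_1},\dots,h^{\mu_n})$.
\end{prop}

\begin{proof}
By (\ref{eq-HY}) we only need the inclusions $\cJ(\fa^c)_s\subseteq\tau(\fa_s^c)$. For $c\geq n$ we have $\cJ(\fa^c)=\fa\,\cJ(\fa^{c-1})$ by Skoda's theorem, and $\fa_s\tau(\fa_s^{c-1})\subseteq\tau(\fa_s^c)$. So it is enough to treat $c<n$. There is a finite set of rational numbers which contains, for each such $c$, a number $c'>c$ with $\cJ(\fa^c)=\cJ(\fa^{(1-\epsilon)c'})$. By Remark \ref{remSum} this ideal is a sum of ideals $J(a)$, where $a=\sum\lam_i\mu_i$ and $\sum\lam_i=c'$. Altogether only finitely many vectors $\lam$ are used, all of them rational.

Take a large prime $p$, congruent to $1$ modulo the denominators of these $\lam$ and modulo the corresponding $N_a$. Condition (\ref{eq-ord}) is constructible on $\Spec A/p$. Indeed, after applying Frobenius to the coefficients, it is an inclusion at the origin between two ideals with fixed generators in $(A/p)[x,y]$. So it holds, for all our $a$, on a dense open subset of $\Spec A/p$. At a closed point $s$ of this subset, iteration gives, at the origin and for large $e$,
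$$
J(a)_s\subseteq\Tr^e\big(h^{(p^e-1)a}J(a)_s\big)\subseteq\Tr^e\big(\fa_s^{(p^e-1)c'}\big)\subseteq\tau(\fa_s^c).
$$
By Dirichlet's theorem these points are dense in $\Spec A$ as $p$ varies.
\end{proof}
\end{subs}

\begin{subs}
We can now establish the statements of Section \ref{subsMain}.

\medskip
\noindent
{\bf Proof of Theorem \ref{main}.}
Iterating (\ref{eq-TrC}), an element $\vp$ of $\Tr^e(f^{\lceil cp^e\rceil}R)$ satisfies
$$
v_{i,j}(\vp)+1+\lam_{j,i}\geq c\,v_{i,j}(f)+\frac{1+\lam_{j,i}}{p^e}.
$$
This gives the inclusion $\subseteq$ in (\ref{eq-tau}).

In the definition of $v_{i,j}$ we may remove from $\zeta$ all terms of exponent $\geq\lam_j$, since this only translates $z$. By Proposition \ref{expo}, the exponents which remain in the substitution lie in $M_j$. So $m_i^{(j)}v_{i,j}$ takes integer values on $R\setminus\{0\}$. Therefore, if $v_{i,j}(f)\neq0$,
$$
\frac{v_{i,j}(\vp)+1+\lam_{j,i}}{v_{i,j}(f)}\in\frac1N\bZ .
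$$
Let $c'\leq1$ be the least element of $\frac1N\bZ$ greater than $c$. The right-hand side of (\ref{eq-tau}) is then $I(0,c')$. By Remark \ref{remIrr}, Lemma \ref{lemHW} applies to every cluster with $n=1$, $\gamma_0=0$ and $\nu=n_j$. A non-zero homogeneous polynomial in $\xi_1$ does not vanish at $\xi_1\neq0$, so all clusters are $c'$-ordinary. Iterating Proposition \ref{key}, we obtain for large $e$
$$
I(0,c')\subseteq\Tr^e\big(f^{(p^e-1)c'}R\big)\subseteq\tau(f^c).
$$
\hfill $\Box$

\medskip
\noindent
{\bf Proof of Corollary \ref{cor-fpt}.}
Take $\vp=1$ in (\ref{eq-tau}), and recall that $\tau(f^1)=(f)$. The resulting minimum is evaluated in \cite[Proposition 5.4]{BGG}. \hfill $\Box$

\medskip
\noindent
{\bf Proof of Theorem \ref{mainMS}.}
We start with two observations valid for any polynomial $f$ which is q.o.\ at the origin.

First, let $\vp\in\cJ(x^af^c)$. Then $|\vp|^2|x^af^c|^{-2}$ is integrable near the origin. Pulling it back by (\ref{eq-sub}) and looking along $w_i=0$, we get
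\begin{equation}\label{eq-int}
v_{i,C}(\vp)+1+\rho_{C,i}>a_i+c\,v_{i,C}(f)\quad\mbox{ for all } i \mbox{ and } C.
\end{equation}

Second, the roots $\zeta$ are algebraic power series. By Eisenstein's theorem we can choose $A$ containing all their coefficients. The unit $f/\prod(y-\zeta)$ then lies in $A[[x]][y]$, by Euclidean division. We invert in $A$ its constant term, the integer $m$, and the leading coefficients of the differences of roots. Every reduction $f_s$ is now a unit times a q.o.\ polynomial with the same clusters and the same numbers $\rho_{C,i}$ and $v_{i,C}(f)$. The orders $v_{i,C}$ of a polynomial over $A$ can only increase under reduction. So (\ref{eq-int}) remains true for $\vp\in\cJ(x^af^c)_s$.

If $f$ is analytically irreducible, so is $f_s$, with the same characteristic exponents. For $p\equiv1\bmod N$ and $c<1$, Theorem \ref{main} and (\ref{eq-int}) show that $\cJ(f^c)_s\subseteq\tau(f_s^c)$ after completion at the origin. The opposite inclusion is (\ref{eq-HY}). Both sides are multiplied by $f_s$ when $c$ increases by $1$, which finishes the proof. \hfill $\Box$

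\medskip
\noindent
{\bf Proof of Theorem \ref{mainTower}.}
We check that $(x_1,\dots,x_d,f)$ is ordinary. Take an exponent $(a,c)$. As in Proposition \ref{propPencil}, we may suppose that $c\leq1$. Choose $A$ as in the previous proof, also containing the data of Definition \ref{dfAdm}. Let $p$ be a large prime with $p-1$ sufficiently divisible, and let $s$ be a generic point of $\Spec A/p$. For each cluster, the ratios $\xi_l/\xi_1$ with $l\geq 2$ remain algebraically independent over $\bF_p$ at $s$. By Lemma \ref{lemHW}, all clusters of $f_s$ are $c$-ordinary. In the completed local ring we have, for large $e$,
$$
J(a,c)_s\ \stackrel{(\ref{eq-int})}{\subseteq}\ I(a,c)\ \subseteq\ \Tr^e\big((x^af^c)^{p^e-1}k[[x,y]]\big)\ \stackrel{(\ref{eq-TrE})}{\subseteq}\ J(a,c)_s ,
$$
where the middle inclusion comes from Proposition \ref{key}. So $J(a,c)_s=I(a,c)$, and Proposition \ref{key} becomes (\ref{eq-ord}). The statement at the origin follows now from Propositions \ref{propPencil} and \ref{propOrdMS}.

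If $f=y$, add a variable $x_0$ and make each $h_j$ homogeneous in turn, multiplying one of its two terms by a power of $x_0$. The new tuple is of the same kind. For an ideal generated by monomials in it, multiplier ideals and test ideals are homogeneous, so equality at the origin implies equality everywhere. On the open set $x_0\neq0$, in the coordinates $x_0$, $x/x_0$, $y/x_0$, these ideals are the pull-backs of the original ones. \hfill $\Box$
\end{subs}

\begin{subs}
Some examples illustrate the results.

\begin{example}
The branch $f=(y^2-x^3)^2-4x^5y-x^7$ has the root $x^{3/2}+x^{7/4}$. Here $B_1^{(1)}=12$ and $B_1^{(2)}=26$, so $N=156$. For every prime $p\equiv1\bmod156$ we get $\fpt_0(f)=5/12$. Moreover $x\in\tau(f^c)$ if and only if $c<\min\{7/12,15/26\}=15/26$. This jump is produced by the second characteristic exponent.
\end{example}

\begin{example}
Take the exponents $\lam_1=(1/3,1/3)$ and $\lam_2=(7/6,2/3)$ considered in \cite{BGG}. The numbers $B_i^{(j)}$ are $6,6,22,8$, so $N=264$. In characteristic $p\equiv1\bmod264$, every irreducible q.o.\ polynomial with these exponents has $F$-pure threshold $13/22$.
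\end{example}

\begin{example}
Let $f(x_1,y)$ define any plane branch. Theorem \ref{mainTower} applies to $f+ux_2^n$, and $u$ disappears on rescaling $x_2$. Hence the conjecture holds at the origin for every surface singularity $f(x_1,y)+x_2^n=0$, including those defined over number fields.
\end{example}

\begin{example}\label{exLines}
Let $f=\prod_{l=1}^4(y-\alpha_lx)$ with distinct $\alpha_l$, and let $c=1/2$ and $p>2$. There is one cluster. It is $c$-ordinary exactly when the elliptic curve $w^2=\prod(z-\alpha_l)$ is ordinary. The Hasse invariant of this curve is the coefficient of $(xy)^{p-1}$ in $f^{(p-1)/2}$, so $\fpt_0(f)<1/2$ in the supersingular case. Thus the hypothesis of Proposition \ref{key} cannot be dropped.
\end{example}
\end{subs}

\end{document}
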